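# Partial regularity for the Boussinesq system with arbitrary temperature-dependent viscosity and supercritical or zero dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Boussinesq system in $\mathbb R^n$, $n=2,3$, with an arbitrary smooth positive viscosity $\mu(\theta)$ and large data. When the temperature has no dissipation at all, we prove that every suitable weak solution with smooth data is, at every time, smooth outside a closed set of measure zero. With a dissipation $|D|^\alpha$ of any order $0<\alpha<2$, the singular set has zero $(n-\alpha)$-dimensional measure at every time, even for rough data. In the plane these statements hold for all finite-energy weak solutions. As a consequence, the interface between two fluids of different viscosities without surface tension never acquires positive volume.

## 1. Introduction and the main result

The subject of this paper is the following Cauchy problem in $\mathbb R^n$, $n=2,3$:
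$$
\left\{\begin{aligned}
&\partial_t\theta+u\cdot\nabla\theta+\kappa|D|^\alpha\theta=0,\\
&\partial_tu+u\cdot\nabla u-\operatorname{div}(2\mu(\theta)d(u))+\nabla\Pi=\theta e_n,\\
&\operatorname{div}u=0,\qquad(\theta,u)|_{t=0}=(\theta_0,u_0).
\end{aligned}\right.\tag{1.1}
$$
The unknowns are the temperature $\theta$, the velocity $u$ and the pressure $\Pi$. We write $d(u)=(\nabla u+\nabla u^T)/2$ and $|D|^\alpha=(-\Delta)^{\alpha/2}$. Our only assumptions on the coefficients are
$$
\kappa\ge0,\qquad0<\alpha<2,\qquad\mu\in C^\infty(\mathbb R),\qquad\mu>0.\tag{1.2}
$$

For second-order thermal diffusion in the plane, global regularity is due to Wang and Zhang [22]. With weaker diffusion, the global results for large data that we know of assume that $\mu$ is close to a constant. Under this assumption, Abidi and Zhang [2] treated $\alpha=1$, Zhai, Dong and Chen [24] reached $2/3<\alpha\le1$, and Dong, Ye and Zhai [10] allowed any $\alpha>0$.

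When $\kappa=0$ the viscosity is merely transported, as it is for the density-dependent fluids in Lions' book [16]. Global weak solutions exist, but their regularity is a long-standing question even in the plane. Desjardins [8] propagated the $H^1$ norm of the velocity for nearly constant viscosity. Gancedo and García-Juárez [11] treated patches with a small viscosity jump. Liao and Zimmermann [15] allowed large jumps under a smallness condition on the data. For general data, weak solutions of the two-phase problem were built by Giga and Takahashi [12], Nouri and Poupaud [17] and Abels [1]. As stressed in [1], little is known about their interfaces.

Two difficulties reinforce each other. With a bounded measurable viscosity, the Stokes system gives hardly more than $\nabla u\in L^2$ (see the discussion in [15]). A velocity of this class, in turn, need not preserve the continuity of $\theta$. In particular, the partial regularity theory of Scheffer [19] and Caffarelli, Kohn and Nirenberg [4] does not apply.

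Our purpose is to remove both the smallness of $\mu-1$ and the need for thermal dissipation, at the price of a small closed exceptional set.

**Definition 1.1.** Let $\theta_0\in L^2\cap L^\infty$ and let $u_0\in L^2$ be solenoidal. A *weak solution* is a distributional solution of (1.1), weakly continuous in time with values in $L^2$, such that for all $T>0$
$$\theta\in L^\infty(0,T;L^2\cap L^\infty),\qquad u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1).$$
The pressure is recovered from the Leray projector $\mathbb P$ and belongs to $L^{3/2}_{loc}$. With $S=2\mu(\theta)d(u)$, the solution is *suitable* if
$$
\partial_t\tfrac{|u|^2}2+\operatorname{div}\Big(\big(\tfrac{|u|^2}2+\Pi\big)u-Su\Big)+S:\nabla u\le\theta u_n\tag{1.3}
$$
in distributions, and if for all $t>0$
$$
\tfrac12\|u(t)\|_{L^2}^2+\int_0^t\!\!\int S:\nabla u\le\tfrac12\|u_0\|_{L^2}^2+\int_0^t\!\!\int\theta u_n .\tag{1.4}
$$

When $n=2$, every weak solution is suitable, since $u\in L^4_{t,x}$ and $\partial_tu\in L^2_tH^{-1}$.

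A point $(t,x)$ with $t>0$ is *regular* if $\theta$, $u$ and all their space derivatives are continuous in a space-time neighborhood of it. The other points form a relatively closed set $\Sigma$, whose section at time $t$ is denoted by $\Sigma_t$. The main result reads as follows.

**Theorem 1.2.** *Let $n\in\{2,3\}$ and assume (1.2). For any data as in Definition 1.1, system (1.1) has a global suitable weak solution. Every suitable weak solution has the following properties.*

*(i) Let $\kappa=0$. Assume that $u_0\in\bigcap_kH^k$ and that $\theta_0$ is smooth outside a closed set of measure zero. Then*
$$|\Sigma_t|=0\qquad\text{for every }t>0.$$
*Moreover, for each $t>0$ and almost every $x$, the point $(t,x)$ is reached from time $0$ by an integral curve of $u$ that avoids $\Sigma$.*

*(ii) Let $\kappa>0$. There are $C,r_*>0$, depending only on $n,\alpha,\kappa,\mu$ and $\|\theta_0\|_{L^\infty}$, such that*
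$$
\big|\{x:\operatorname{dist}(x,\Sigma_t)<r\}\big|\le Cr^\alpha\int_{t-r^\alpha}^{t+r^\alpha}\|\nabla u\|_{L^2}^2\,ds\qquad(0<r\le r_*,\ t>r^\alpha).\tag{1.5}
$$
*Consequently $\mathcal H^{n-\alpha}(\Sigma_t)=0$ for every $t>0$. For almost every $t$, the set $\Sigma_t$ is empty or has upper box dimension at most $n-2\alpha$. If also $\theta_0\in L^1$ and $\alpha<n/2$, then $\Sigma_t$ is empty for all large $t$.*

**Corollary 1.3.** *In case (i), let $\theta_0$ be the indicator function of a bounded open set whose boundary has measure zero. Then for every $t>0$ the space $\mathbb R^n$ is the union of an open set where $\theta(t)=1$, an open set where $\theta(t)=0$, and a closed null set. The velocity is smooth in space on both open sets. The viscosities $\mu(0)$ and $\mu(1)$ of the two fluids are arbitrary.*

**Remark 1.** The exponent $n-\alpha$ connects statement (i), as $\alpha\to0$, with the exponent $1$ of [4], for $n=3$ and $\alpha\to2$. All proofs remain valid if the buoyancy term is dropped. We do not decide whether $\Sigma$ can be nonempty, and we do not prove uniqueness of weak solutions.

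**Remark 2.** The proof is an iteration over scales, in long tubes around trajectories of the mollified velocity. It rests on two estimates.

- If $\theta$ is close to a constant *in the mean*, then $u$ is closer to an affine field at the next scale. No higher integrability of $\nabla u$ is needed. The pressure is localized by working with $u-\eta_\ell*u$ for a radial mollifier $\eta_\ell$.
- Fluid of a different temperature can enter an inner tube only through the non-affine part of $u$. This flux is superlinear in the two small quantities, which compensates for the absence of smoothing when $\kappa=0$.

Several ingredients come from earlier work. Rescaling along mollified trajectories is due to Caffarelli and Vasseur [5] and Vasseur [20]. Colombo and Haffter [6] used it for partial regularity of the supercritical quasi-geostrophic equation. For constant viscosity, pressure-free regularity criteria were proved by Vasseur and Yang [21] and Kwon [14], also by removing a harmonic part of the velocity. Using incompressibility to control most trajectories is in the spirit of Crippa and De Lellis [7] and Robinson and Sadowski [18].

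Section 2 collects the tools we need. Section 3 derives the local estimates in five steps, and Section 4 deduces Theorem 1.2 from them.

**Notations.** We write $B(x,r)$ for balls, $B_r=B(0,r)$, and $\langle h\rangle_B$ for the mean of $h$ over $B$. We fix a radial $\eta\in C_c^\infty(B_1)$ with $\eta\ge0$ and $\int\eta=1$, and put $\eta_r=r^{-n}\eta(\cdot/r)$. The matrix $\nabla u$ has entries $\partial_ju_i$. The commutator of two operators is $[A,B]=AB-BA$.

## 2. Preliminaries

We use the inhomogeneous dyadic blocks $(\Delta_j)_{j\ge-1}$ of [3]. For $j\ge0$, the block $\Delta_j$ has frequencies in $\frac342^j\le|\xi|\le\frac832^j$. The norm of $B^s_{\infty,\infty}$ is $\sup_j2^{js}\|\Delta_jh\|_{L^\infty}$, and for noninteger $s>0$ this is the Hölder space $C^s$. Recall that
$$|D|^\alpha h(x)=c_{n,\alpha}\,\mathrm{p.v.}\!\int\frac{h(x)-h(x+y)}{|y|^{n+\alpha}}dy,$$
and set
$$\Gamma(h)(x)=c_{n,\alpha}\int\frac{|h(x+y)-h(x)|^2}{|y|^{n+\alpha}}dy .$$

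**Lemma 2.1.** *Let $\theta$ and a solenoidal $u$ belong to the classes of Definition 1.1 and solve the first equation of (1.1). Then $\|\theta(t)\|_{L^p}\le\|\theta_0\|_{L^p}$ for $p=1,\infty$, and*
$$\|\theta(t)\|_{L^2}^2+2\kappa\int_0^t\|\theta\|_{\dot H^{\alpha/2}}^2ds=\|\theta_0\|_{L^2}^2.\tag{2.1}$$
*Let $c\in\mathbb R$, and let $\psi\ge0$ be compactly supported and uniformly smooth in $x$, with $\partial_t\psi\in L^1_tL^\infty_x$. Then for all $0\le t_1<t_2$,*
$$\Big[\int\psi(\theta-c)^2\Big]_{t_1}^{t_2}+\kappa\int_{t_1}^{t_2}\!\!\int\psi\,\Gamma(\theta)\le\int_{t_1}^{t_2}\!\!\int(\theta-c)^2\big(\partial_t+u\cdot\nabla-\kappa|D|^\alpha\big)\psi.\tag{2.2}$$
*If $\kappa=0$, the terms containing $\kappa$ are omitted, and $\theta^2$ solves the same equation as $\theta$.*

*Proof.* By the commutator lemma of DiPerna and Lions [9], $\theta_\varepsilon=\eta_\varepsilon*\theta$ solves the equation with an error tending to $0$ in $L^2(0,T;L^1\cap L^2)$. Multiply by the derivative of a convex function of $\theta_\varepsilon$ and let $\varepsilon\to0$. For (2.2), use Fatou's lemma and the identity $2(h-c)|D|^\alpha h=|D|^\alpha(h-c)^2+\Gamma(h)$. ∎

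The next smoothing estimate relies on a frequency-localized maximum principle (compare [23]).

**Lemma 2.2.** *Let $\kappa>0$, let $s>0$ be noninteger, and let $b\in L^2_t(W^{1,\infty}\cap C^s)$. Suppose that $\vartheta\in L^\infty_tC^s$ has compact support in space-time and that*
$$\partial_t\vartheta+b\cdot\nabla\vartheta+\kappa|D|^\alpha\vartheta\in L^2_tC^s+L^\infty_tB^{s-\alpha/2}_{\infty,\infty}.$$
*Then $\vartheta\in L^\infty_tB^{s+\alpha/2}_{\infty,\infty}$.*

*Proof.* Take a Schwartz function $\psi\ge0$ with integral $1$ and spectrum in $B_{1/2}$, and put $\psi_j=2^{jn}\psi(2^j\cdot)$. Let $h=\pm\Delta_j\vartheta(t)$ with $j\ge0$. Then $\psi_j*h=0$, so at a maximum point $x$ of $h$,
$$h(x)=\int\big(h(x)-h(x-y)\big)\psi_j(y)\,dy\le C2^{-j\alpha}|D|^\alpha h(x).$$
By [3, Lemma 2.100],
$$\|[b\cdot\nabla,\Delta_j]\vartheta\|_{L^\infty}\le C2^{-js}\|b\|_{W^{1,\infty}\cap C^s}\|\vartheta\|_{C^s}.$$
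Hence, for some $m\in L^2_t$,
$$\tfrac d{dt}\|\Delta_j\vartheta\|_{L^\infty}+c2^{j\alpha}\|\Delta_j\vartheta\|_{L^\infty}\le2^{-js}\big(m(t)+C2^{j\alpha/2}\big).$$
Integration in time and the Cauchy–Schwarz inequality give the result. ∎

## 3. The key a priori estimates

We fix a suitable weak solution and write $a=\mu(\theta)$ and $f=\theta e_n$. By Lemma 2.1, $|\theta|\le\|\theta_0\|_{L^\infty}$. On this range $\mu$ is Lipschitz and takes values in an interval $[a_0,a_1]$ with $a_0>0$.

In case (i) we extend the solution to $-1\le t<0$ by
$$u=u_0,\qquad\theta=0,\qquad\Pi=0,\qquad f=u_0\cdot\nabla u_0-\mu(0)\Delta u_0 .$$
By (1.4), $u(t)\to u_0$ strongly in $L^2$ as $t\to0^+$. Therefore the momentum equation and the local energy inequality, with force $f$, hold across $t=0$. The temperature equation is used only for $t\ge0$.

Constants may depend on $n,\alpha,\kappa,\mu,\|\theta_0\|_{L^\infty}$ and $\|f\|_{L^\infty}$. Other dependences are indicated.

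### 3.1. The basic energy estimate for $u$

We begin at unit scale, in a moving frame. Let $Q=(-2,0)\times B_1$ and $Q'=(-1,0)\times B_{1/2}$.

**Proposition 3.1.** *Let $u\in L^\infty_tL^2_x\cap L^2_tH^1_x(Q)$ be solenoidal, and put $b=u-\int\eta u\,dx$. Let $a(t,x)$ and $\nu(t)$ be measurable with values in $[a_0,a_1]$, and put $S=2a\,d(u)$. Suppose that, with $\Pi\in L^{3/2}(Q)$ and $f\in L^\infty(Q)$,*
$$\partial_tu+b\cdot\nabla u-\operatorname{div}S+\nabla\Pi=f,\tag{3.1}$$
$$\partial_t\tfrac{|u|^2}2+\operatorname{div}\big(\tfrac{|u|^2}2b+\Pi u-Su\big)+S:\nabla u\le f\cdot u.\tag{3.2}$$
*Set $A(t)=\langle\nabla u(t)\rangle_{B_1}$, $o=\|a-\nu\|_{L^\infty_tL^2_x(Q)}$ and*
$$E=\|\nabla u-A\|_{L^2(Q)},\qquad R=o\|\nabla u\|_{L^2(Q)}+\|\nabla u\|_{L^2(Q)}^2+\|f\|_{L^\infty}.$$
*For $0<\ell\le1/8$, the fields $w=\eta_\ell*u$ and $v=u-w$ satisfy*
$$\|\nabla^2w\|_{L^2_tL^\infty_x(Q')}\le CE+C_\ell R,\tag{3.3}$$
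$$\|v\|_{L^\infty_tL^2_x(Q')}+\|\nabla v\|_{L^2(Q')}\le C\ell^{1/2}E+C_\ell R.\tag{3.4}$$
*Here $C$ depends only on $n,a_0,a_1$, and $C_\ell$ depends also on $\ell$.*

*Proof.* Let $g(t)=\|\nabla u\|_{L^2(B_1)}$ and $\phi(t)=\|\nabla u-A\|_{L^2(B_1)}\le g(t)$. Convolution with $\eta_\ell$ preserves affine functions. Together with the Sobolev–Poincaré inequality, this gives $\|b\|_{L^4(B_1)}\le Cg$ and, on $B_{7/8}$,
$$\|v\|_{L^2}\le C\ell\phi,\qquad\|v\|_{L^4}+\|\nabla v\|_{L^2}+\|\nabla w-A\|_{L^2}\le C\phi.\tag{3.5}$$

*Step 1: the low frequencies.* Write $\operatorname{div}S=\nu\Delta u+\operatorname{div}(2(a-\nu)d(u))$ and apply $(\Delta-\nabla\operatorname{div})\eta_\ell*$ to (3.1). The pressure disappears, and we obtain
$$(\partial_t-\nu\Delta)\Delta w=H,\qquad\|H\|_{L^1_tC^1(B_{7/8})}\le C_\ell R.$$
Here we used $\|(a-\nu)d(u)\|_{L^1}\le og$ and $\|b\cdot\nabla u\|_{L^1}\le Cg^2$.

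Take $\zeta\in C_c^\infty(B_{7/8})$ equal to $1$ on $B_{3/4}$, and solve $(\partial_t-\nu\Delta)z=\zeta H$ in $\mathbb R^n$ with $z(-2)=0$. Then $\|z\|_{L^\infty_tC^1}\le C_\ell R$. In the time variable $\int\nu\,dt$, the function $\Delta w-z=\operatorname{div}(\nabla w-A)-z$ is caloric on $B_{3/4}$. Its $L^2_tH^{-1}$ norm there is at most $CE+C_\ell R$. Interior estimates for the heat equation give
$$\|\Delta w\|_{L^\infty(-1,0;C^1(B_{5/8}))}\le CE+C_\ell R.$$
Now (3.3) follows from the elliptic estimate
$$\|\nabla^2w\|_{L^\infty(B_{1/2})}\le C\|\nabla w-A\|_{L^2(B_{5/8})}+C\|\Delta w\|_{C^1(B_{5/8})}.$$

*Step 2: the equation for $v$.* In the rest of the proof, spatial norms are taken on $B_{3/4}$. Subtracting the mollified equation from (3.1), we get
$$\partial_tv+b\cdot\nabla v-\operatorname{div}\widetilde S+\nabla\pi=h,$$
where $\pi=\Pi-\eta_\ell*\Pi$, $\widetilde S=S-\eta_\ell*S=2a\,d(v)+F$, and
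$$F=2(a-\nu)d(w)-\eta_\ell*\big(2(a-\nu)d(u)\big),$$
$$h=f-\eta_\ell*f+\eta_\ell*(b\cdot\nabla u)-b\cdot\nabla w.$$
Since $\|\nabla w\|_{L^\infty}\le C_\ell g$, and $\eta_\ell*$ maps $L^1$ to $L^2$,
$$\|F\|_{L^2}\le C_\ell\,og,\qquad\|h\|_{L^2}\le C_\ell(g^2+\|f\|_{L^\infty}).\tag{3.6}$$

Let $\mathcal N$ be the fundamental solution of $\Delta$, and put $\mathcal K=\mathcal N-\eta_\ell*\mathcal N$. By the mean value property, $\mathcal K$ is supported in $\overline B_\ell$. Moreover $\mathcal K\in L^2$ because $n\le3$, $\nabla\mathcal K\in L^1$, and $\nabla^2\mathcal K$ has Fourier transform bounded by $2$. The divergence of (3.1) gives $\pi=\mathcal K*\Delta\Pi=\pi_1+\pi_2$, with
$$\pi_1=\operatorname{div}\operatorname{div}\mathcal K*\big(S-\nu(A+A^T)\big),\qquad\pi_2=\mathcal K*(\operatorname{div}f-\partial_iu_j\partial_ju_i).$$
Only values in $B_1$ enter these formulas, so
$$\|\pi_1\|_{L^2}\le C(\phi+og),\qquad\|\pi_2\|_{L^2}\le C_\ell(g^2+\|f\|_{L^\infty}).\tag{3.7}$$

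*Step 3: the energy of $v$.* Inequality (3.2) holds with $(v,\widetilde S,\pi,h)$ in place of $(u,S,\Pi,f)$ and with the same drift $b$. To see this, expand $|v|^2=|u|^2-2u\cdot w+|w|^2$. The last two terms obey the product rule exactly, since $w\in L^\infty_tC^k$ and $\partial_tw\in L^1_tC^k$ for all $k$.

Test this inequality with $\chi^2$, where $\chi\in C_c^\infty((-2,0]\times B_{3/4})$ and $\chi=1$ on $Q'$. Since $\operatorname{div}v=0$, an integration by parts yields
$$2\int\chi^2|d(v)|^2\ge\int\chi^2|\nabla v|^2-C\|v\|_{L^2}\|\nabla v\|_{L^2}.$$
Thus, with $Y=\|\chi v\|_{L^\infty_tL^2_x}<\infty$,
$$
\begin{aligned}
Y^2+\|\chi\nabla v\|_{L^2_{t,x}}^2\le{}&C\int\Big[\|v\|_{L^2}\big(\|v\|_{H^1}+\|\pi_1\|_{L^2}\big)+\|F\|_{L^2}^2\Big]dt\\
&+CY\int\Big[\|b\|_{L^4}\|v\|_{L^4}+\|\pi_2\|_{L^2}+\|h\|_{L^2}\Big]dt.
\end{aligned}
$$
By (3.5)–(3.7), the right-hand side is at most $C\ell E^2+C_\ell R^2+C_\ell RY$. This proves (3.4). ∎

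### 3.2. The estimates along mollified trajectories

An *$r$-trajectory* is a solution of $\dot X=(\eta_r*u)(t,X)$. On bounded time intervals this vector field is bounded, Lipschitz in $x$ and solenoidal. Hence exactly one $r$-trajectory passes through each point, and the flow preserves Lebesgue measure.

Given an $r$-trajectory $X$, we take means over $B(X(t),r)$ and define the following functions of time:
$$A_X=\langle\nabla u\rangle,\quad g_X=\langle|\nabla u|^2\rangle^{1/2},\quad\phi_X=\langle|\nabla u-A_X|^2\rangle^{1/2},\quad o_X=\langle|\theta-\langle\theta\rangle|^2\rangle^{1/2}.$$
The non-affine part of the velocity is
$$\widetilde u(t,y)=u(t,X(t)+y)-\dot X(t)-A_X(t)y.$$
It satisfies $\int\eta_r\widetilde u\,dy=0$, so that
$$\langle|\widetilde u|^4\rangle_{B_r}^{1/4}\le Cr\phi_X.\tag{3.8}$$

In the next two statements, $0<\lambda\le1/8$, $X$ is an $r$-trajectory and $Y$ is a $\lambda r$-trajectory.

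**Lemma 3.2.** *There is $C_\lambda$ with the following property. Let $t'$ belong to an interval $I$, and suppose that*
$$\delta:=\big(r^{-1}|Y(t')-X(t')|+C_\lambda\|\phi_X\|_{L^1(I)}\big)\exp\|g_X\|_{L^1(I)}\le\tfrac12 .$$
*Then, on $I$,*
$$|Y-X|\le\delta r,\qquad\phi_Y\le\lambda^{-n/2}\phi_X,\qquad g_Y\le g_X+\lambda^{-n/2}\phi_X .$$

*Proof.* The difference $Z=Y-X$ solves $\dot Z=A_XZ+(\eta_{\lambda r}*\widetilde u)(t,Z)$. While $|Z|\le3r/4$, (3.8) gives $|\dot Z|\le g_X|Z|+C_\lambda r\phi_X$. Gronwall's lemma and a continuity argument prove the first bound. The others follow from $B(Y,\lambda r)\subset B(X,r)$ and $|A_X|\le g_X$. ∎

**Proposition 3.3.** *Let $I'=[t_0-\tau',t_0]$ and $I=[t_0-\tau,t_0]$, with $\tau\ge\tau'+2r^2$. If $|Y-X|\le r/4$ on $I'$, then*
$$\|\phi_Y\|_{L^2(I')}\le C_0\lambda\|\phi_X\|_{L^2(I)}+C_\lambda\Big[\big(\sup_Io_X+r\|g_X\|_{L^2(I)}\big)\|g_X\|_{L^2(I)}+r\tau^{1/2}\Big],\tag{3.9}$$
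*where $C_0$ does not depend on $\lambda$.*

*Proof.* Let $J=[t_1-2r^2,t_1]\subset I$, and put
$$u^*(s,y)=r\,u(t,X(t)+ry),\qquad t=t_1+r^2s.$$
With pressure $r^2\Pi$ and force $r^3f$, this field satisfies (3.1) and (3.2), because $r\dot X=\int\eta u^*dy$. Choose $\nu=\mu(\langle\theta\rangle)$. In Proposition 3.1 we then have $E\le Cr\|\phi_X\|_{L^2(J)}$ and $R\le CrR_J$, where
$$R_J=\big(\sup_Jo_X+r\|g_X\|_{L^2(J)}\big)\|g_X\|_{L^2(J)}+r^2 .$$

On any ball of radius $\lambda$ inside $B_{1/2}$, the $L^2$ mean oscillation of $\nabla u^*$ is at most
$$C\lambda\|\nabla^2w\|_{L^\infty(B_{1/2})}+C\lambda^{-n/2}\|\nabla v\|_{L^2(B_{1/2})}.$$
Taking $\ell=\lambda^{n+2}$ in (3.3) and (3.4), we obtain
$$\|\phi_Y\|_{L^2(I'\cap[t_1-r^2,t_1])}\le C\lambda\|\phi_X\|_{L^2(J)}+C_\lambda R_J.$$
Square this and sum over the times $t_1=t_0-jr^2$ in $I'$. There are at most $\tau/r^2$ of them, and the intervals $J$ have bounded overlap. This gives (3.9). ∎

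The same rescaling, with $\ell=1/8$ in (3.4), shows that
$$\big\langle|u(t_1)-\eta_{r/8}*u(t_1)|^2\big\rangle_{B(X(t_1),r/2)}^{1/2}\le C\big(\|\phi_X\|_{L^2(J)}+R_J\big).\tag{3.10}$$
The bound holds at the final time $t_1$ by weak continuity.

From now on $r_k=\lambda^kr$ and $X_k$ is an $r_k$-trajectory. We write $A_k,g_k,\phi_k,o_k$ for the associated quantities.

**Lemma 3.4.** *Fix a time $t'$, a ball $B$ and $\sigma\in(0,1)$. Suppose that, for all $x'\in B$ and $k\ge1$, the $r_k$-trajectory through $(t',x')$ satisfies*
$$\|g_k\|_{L^2(J_k)}\le M,\qquad\|\phi_k\|_{L^2(J_k)}+\sup_{J_k}o_k\le Mr_k^\sigma,\qquad J_k=[t'-2r_k^2,t'].$$
*Then $\theta(t')$ and $u(t')$ are bounded in $C^\sigma(\frac12B)$ in terms of $M,\lambda,r,\sigma$, the radius of $B$ and $\|u(t')\|_{L^2}$.*

*Proof.* For $\theta$ this is Campanato's characterization of Hölder spaces [13]. For $u$, put $\eta^k=\eta_{r_k/8}$, $w_k=\eta^k*u(t')$ and $v_k=u(t')-w_k$. By (3.10), the $L^2$ mean of $v_k$ on each $B(x',r_k/2)$ is at most $Cr_k^\sigma$. Since
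$$w_{k+1}-w_k=\eta^{k+1}*v_k-\eta^k*v_{k+1},$$
we get $|w_{k+1}-w_k|+r_k|\nabla(w_{k+1}-w_k)|\le Cr_k^\sigma$ on $\frac12B$ for all large $k$. Summing over $k$ proves the claim. ∎

Given an open set $U$ of space-time, we say that a function is in $L^pC^{k+}(U)$ if, on each cylinder compactly contained in $U$, it belongs to $L^p_tC^{k+\sigma}_x$ for some $\sigma\in(0,1)$.

### 3.3. The Hölder estimates for $\theta$ and $u$ when $\kappa=0$

**Proposition 3.5.** *Let $\kappa=0$ and $T,\Lambda,N\ge1$. There are $\varepsilon,c>0$ with the following property. Let $r\le\varepsilon$, and let $X$ be an $r$-trajectory such that*
$$\|g_X\|_{L^2(-1,T)}\le\Lambda,\qquad\|\phi_X\|_{L^2(-1,T)}\le\varepsilon,\qquad|\nabla\theta_0|\le N\ \text{ on }B(X(0),r).\tag{3.11}$$
*Then $\theta,u\in L^\infty C^{0+}(U)$, where $U=\{-1<t<T,\ |x-X(t)|<cr\}$. Moreover, for each $t'\in(0,T)$ there is an integral curve of $u$, defined on $[0,t']$, which stays in $U$ and ends at $X(t')$.*

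*Proof.* Put
$$L=(\Lambda+1)(T+1)^{1/2},\qquad c=\tfrac18e^{-3L},\qquad\lambda=\min\Big\{\tfrac18e^{-2L},\tfrac1{4C_0}\Big\}.$$
In this proof, constants may depend on $T,\Lambda,N$. Fix $(t',x')\in U$ with $t'>0$. Let $X_0=X$, and for $k\ge1$ let $X_k$ pass through $(t',x')$. With $I_k=[-4r_k^2,t']$ and $c_k=\theta_0(X_k(0))$, define
$$G_k=\|g_k\|_{L^2(I_k)},\qquad E_k=\|\phi_k\|_{L^2(I_k)},\qquad\omega_k=\sup_{0\le t\le t'}\langle|\theta(t)-c_k|^2\rangle^{1/2}_{B(X_k(t),r_k)}.$$
Since $\theta=0$ for $t<0$, we have $\sup_{I_k}o_k\le\omega_k$.

*Step 1: the velocity.* Suppose that
$$G_j\le\Lambda+1,\qquad E_j\le\varepsilon_1\qquad(0\le j\le k).\tag{3.12}$$
Then $\|g_j\|_{L^1(I_j)}\le L$. If $\varepsilon_1$ is small, Lemma 3.2 gives $|X_{j+1}-X_j|\le\frac14e^{-2L}r_j$ on $I_j$. In particular,
$$B(X_{j+1}(t),r_{j+1})\subset B\big(X_j(t),\tfrac12e^{-2L}r_j\big)\qquad(t\in I_j,\ j\le k).\tag{3.13}$$
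Thus $|\nabla\theta_0|\le N$ on $B(X_k(0),r_k)$, and $|c_{k+1}-c_k|\le Nr_k$. By Lemma 3.2 and Proposition 3.3, there is $K\ge1$ such that
$$G_{k+1}\le G_k+KE_k,\qquad E_{k+1}\le KE_k,\qquad E_{k+1}\le\tfrac14E_k+K(\omega_k+r_k).\tag{3.14}$$

*Step 2: the temperature.* Let $\dot M=A_kM$ with $M(0)=\mathrm{Id}$, so that $\|M^{\pm1}\|\le e^L$ on $[0,t']$. Take $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$, and set
$$\psi(t,x)=\chi\big(e^Lr_k^{-1}M(t)^{-1}(x-X_k(t))\big).$$
This function is supported in $B(X_k,r_k)$. By (3.13), it equals $1$ on $B(X_{k+1},r_{k+1})$. It is transported by the affine part of $u$, so that
$$|(\partial_t+u\cdot\nabla)\psi|\le Cr_k^{-1}|\widetilde u(t,x-X_k)|,$$
where $\widetilde u$ is the non-affine part along $X_k$. Hölder's inequality, (3.8) and the boundedness of $\theta$ give
$$r_k^{-n}\int(\theta-c_k)^2|(\partial_t+u\cdot\nabla)\psi|\,dx\le C\phi_k\langle|\theta-c_k|^{8/3}\rangle^{3/4}\le C\phi_k\,\omega_k^{3/2}.$$
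Hence (2.2), applied from time $0$, yields $\omega_{k+1}^2\le C(r_k^2+\omega_k^{3/2}E_k)$. After enlarging $K$,
$$\omega_{k+1}\le K\big(r_k+\omega_k^{3/4}E_k^{1/2}\big).\tag{3.15}$$

*Step 3: the iteration.* Let $H_k=E_k+4K\omega_k+4(K+4K^2)r_k$. By (3.14), (3.15) and $\lambda\le1/8$,
$$H_{k+1}\le\tfrac38H_k+4K^2H_k^{5/4}.$$
So $H_{k+1}\le H_k/2$ whenever $H_k$ is small. The number $\omega_0$ is only bounded, but (3.15) and the first two inequalities of (3.14) give $H_1\le C\varepsilon^{1/2}$ and $G_1\le\Lambda+K\varepsilon$. For small $\varepsilon$, induction shows that (3.12) holds for all $k$, with
$$H_k\le C\varepsilon^{1/2}2^{-k},\qquad G_k\le\Lambda+C\varepsilon^{1/2}\qquad(k\ge1).$$
These bounds are uniform in $(t',x')$. Lemma 3.4, with $\lambda^\sigma=1/2$, gives the Hölder estimates for $t>0$, uniformly down to $t=0$. For $t<0$ they are trivial.

Finally, take $x'=X(t')$. Lemma 3.2 then gives $|X_{k+1}-X_k|\le CE_kr_k$ for all $k\ge0$. Thus $X_k$ converges uniformly on $[0,t']$ to a curve within distance $C\varepsilon^{1/2}r\le cr/2$ of $X$. Near this curve $\eta_{r_k}*u\to u$ uniformly, so it is an integral curve of $u$. ∎

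### 3.4. The Hölder estimates for $\theta$ and $u$ when $\kappa>0$

Here the dissipation replaces the regularity of the data. The tubes of radius $r$ have duration $r^\alpha$.

**Lemma 3.6.** *Let $\kappa>0$, and let $X$ be an $r$-trajectory on $I=[t_0-r^\alpha,t_0]\subset[0,\infty)$. There is $m=m(n,\alpha)>0$ such that, for $t_0-r^\alpha/2\le t\le t_0$, $|x-X(t)|\le r/4$ and $0<\delta\le1/8$,*
$$\min_{c\in\mathbb R}\langle|\theta(t)-c|^2\rangle_{B(x,\delta r)}\le C\big(\delta^{\alpha/2}+\delta^{-m}\|g_X\|_{L^1(I)}\big).$$

*Proof.* Put $\vartheta(s,y)=\theta(t,X(t)+ry)$, with $t=t_0+r^\alpha s$. This function solves the temperature equation with drift $b=r^{\alpha-1}(u-\dot X)$, and
$$\beta:=\|b\|_{L^1((-1,0)\times B_1)}\le C\|g_X\|_{L^1(I)}.$$
We may assume $\beta\le1$. Fix a nonnegative $\zeta\in C_c^\infty(B_1)$ equal to $1$ on $B_{3/4}$. Let $\vartheta_\rho=\eta_\rho*\vartheta$, where $\rho\le1/8$.

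*Step 1.* We have $|\vartheta-\vartheta_\rho|^2\le C\rho^\alpha\Gamma(\vartheta)$ pointwise. Thus (2.2) with $\psi=\zeta$ gives
$$\int_{-1}^0\!\int_{B_{3/4}}|\vartheta-\vartheta_\rho|^2\le C\rho^\alpha.\tag{3.16}$$

*Step 2.* We claim that, for $-3/4\le s\le0$ and $y,y'\in B_{1/2}$,
$$|\vartheta_\rho(s,y)-\vartheta_\rho(s,y')|\le C|y-y'|^{\alpha/4}+C\rho^{-n-1}\beta.\tag{3.17}$$
Let $\psi_\tau=e^{-\kappa\tau|D|^\alpha}\big(\eta_\rho(\cdot-y)-\eta_\rho(\cdot-y')\big)$. Testing the equation with $\zeta\psi_\tau$ at time $s-\tau$ shows that the difference in (3.17) equals
$$\int\vartheta(s-\tfrac14)\zeta\psi_{1/4}+\int_0^{1/4}\!\!\int\Big(\vartheta\,b\cdot\nabla(\zeta\psi_\tau)-\kappa\vartheta\,[|D|^\alpha,\zeta]\psi_\tau\Big)\,dy\,d\tau .$$

The $k$-th derivatives of the fractional heat kernel have $L^1$ norm $C\tau^{-k/\alpha}$. So the first term is $O(|y-y'|)$. The drift term is $O(\rho^{-n-1}\beta)$. With $\delta_h\psi=\psi(\cdot+h)-\psi$, interpolation of the same kernel bounds gives
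$$\|\psi_\tau\|_{L^1}\le C|y-y'|^{\alpha/4}\tau^{-1/4},\qquad\|\delta_h\psi_\tau\|_{L^1}\le C|y-y'|^{\alpha/4}|h|^{\alpha/2}\tau^{-3/4}.$$
Now use the formula
$$[|D|^\alpha,\zeta]\psi=\psi|D|^\alpha\zeta-c_{n,\alpha}\int\frac{\delta_h\zeta\,\delta_h\psi}{|h|^{n+\alpha}}\,dh .$$
Since $|\delta_h\zeta|\le C\min(1,|h|)$ and $\alpha<2$, the commutator has $L^1$ norm at most $C|y-y'|^{\alpha/4}\tau^{-3/4}$. This is integrable in $\tau$, and (3.17) follows.

*Step 3.* Let $-1/2\le s\le0$ and $|y|\le1/4$. Put $\tau=\delta^{2\alpha}/4$ and $\rho=\delta^{3+n/\alpha}$. By (3.16), there is $s'\in[s-\tau,s]$ such that
$$\|(\vartheta-\vartheta_\rho)(s')\|^2_{L^2(B_{3/4})}\le C\delta^{n+\alpha}.$$
With $c=\vartheta_\rho(s',y)$, (3.17) then gives
$$\langle|\vartheta(s')-c|^2\rangle_{B(y,2\delta)}\le C\big(\delta^{\alpha/2}+\rho^{-2n-2}\beta\big).$$
Apply (2.2) on $[s',s]$, with a standard cut-off $\psi$ equal to $1$ on $B(y,\delta)$ and supported in $B(y,2\delta)$. Since $\||D|^\alpha\psi\|_{L^1}\le C\delta^{n-\alpha}$,
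$$\langle|\vartheta(s)-c|^2\rangle_{B(y,\delta)}\le C\langle|\vartheta(s')-c|^2\rangle_{B(y,2\delta)}+C\delta^{-n-1}\beta+C\tau\delta^{-\alpha}.$$
The lemma follows with $m=(2n+2)(3+n/\alpha)$. ∎

**Proposition 3.7.** *Let $\kappa>0$. There are $\varepsilon,r_*>0$ with the following property. Let $r\le r_*$, and let $X$ be an $r$-trajectory on $I=[t_0-r^\alpha,t_0]\subset[0,\infty)$ such that*
$$r^\alpha\int_Ig_X^2\,dt\le\varepsilon^2.\tag{3.18}$$
*Then $\theta,u\in L^\infty C^{0+}(U)$, where $U=\{t_0-r^\alpha/2<t<t_0,\ |x-X(t)|<r/8\}$.*

*Proof.* Fix $\lambda\le1/8$ with $C_0\lambda\le1/2$ and $\lambda^\alpha\le1/2$. Assume $r_*^{2-\alpha}\le1/4$, so that $r_k^\alpha\ge r_{k+1}^\alpha+2r_k^2$.

Let $(t',x')\in U$. For $k\ge1$, let $X_k$ pass through this point, and put
$$I_k=[t'-r_k^\alpha,t'],\qquad G_k=r^{\alpha/2}\|g_k\|_{L^2(I_k)},\qquad E_k=r^{\alpha/2}\|\phi_k\|_{L^2(I_k)}.$$
Then $E_k\le G_k$ and $\|g_k\|_{L^1(I_k)}\le\lambda^{k\alpha/2}G_k$. Lemma 3.2, applied to $X$ and $X_1$, gives $G_1\le C\varepsilon$.

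Suppose that $G_j\le\varepsilon_1$ for $1\le j\le k$. We fix $\varepsilon_1\le1$ so small that Lemma 3.2 gives $|X_{j+1}-X_j|\le r_j/8$ on $I_j$. Then $|X_k-X_j|\le r_j/4$ on $I_k$ for $1\le j<k$. Lemma 3.6 along $X_j$ shows that
$$\sup_{I_k}o_k^2\le C\big(\lambda^{(k-j)\alpha/2}+\lambda^{j\alpha/2-m(k-j)}\big).$$
Choose $k-j=\lceil\alpha k/(4m+2\alpha)\rceil$ for $k\ge2$, and use the boundedness of $\theta$ for $k=1$. This gives $\sup_{I_k}o_k\le Cq^k$ for a fixed $q\in[\lambda,1)$.

We also have $r_k\|g_k\|_{L^2(I_k)}\le\lambda^k$. So Proposition 3.3 and Lemma 3.2 yield
$$E_{k+1}\le\tfrac12E_k+K(q^kG_k+\lambda^kr),\qquad G_{k+1}\le G_k+KE_k.\tag{3.19}$$
The quantity $H_k=G_k+2KE_k$ therefore satisfies
$$H_{k+1}\le(1+2K^2q^k)H_k+2K^2\lambda^kr .$$
It follows that $H_{k+1}\le C(\varepsilon+r_*)$, with $C$ independent of $k$. For small $\varepsilon$ and $r_*$ this is at most $\varepsilon_1$, which closes the induction.

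By (3.19), $E_k$ decays geometrically, as does $\sup_{I_k}o_k$. The bounds are uniform in $(t',x')$, and Lemma 3.4 applies. ∎

### 3.5. The improved derivative estimates for $\theta$ and $u$

**Lemma 3.8.** *Let $U$ be open, $k\ge0$ and $\theta\in L^\infty C^{k+}(U)$. If $k=0$, assume $u\in L^\infty C^{0+}(U)$. If $k\ge1$, assume $u\in L^\infty C^{(k-1)+}\cap L^2C^{k+}(U)$. Then*
$$u\in L^\infty C^{k+}\cap L^2C^{(k+1)+}(U).$$

*Proof.* Let $w$ be a space derivative of $u$ of order $k$. It solves $\partial_tw=\mathbb P(\operatorname{div}G+h)$ in $\mathbb R^n$, where $w\in L^\infty_tH^{-k}$ and $G,h\in L^2_tH^{-k-2}$. On a cylinder $I\times B\Subset U$, the Leibniz rule gives, for some $\sigma\in(0,1)$,
$$G=2a\,d(w)+F,\qquad F\in L^2_tC^\sigma,\qquad h\in L^\infty,\qquad a\in L^\infty_tC^{k+\sigma}.$$
If $k\ge1$, we may also assume $w\in L^2_tC^\sigma$ there.

Let $I'\times B'\Subset I\times B$, and take $\zeta\in C_c^\infty(B)$ equal to $1$ near $\overline{B'}$. Fix $x\in B'$ and freeze the viscosity as $\nu(s)=a(s,x)$. We apply Duhamel's formula, from the initial time of $I$, to
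$$\partial_tw-\nu\Delta w=\mathbb P\big(\operatorname{div}(G-2\nu d(w))+h\big).$$
For $j\ge0$, the kernel of $\nabla^i\Delta_j\mathbb P\exp\big((\int_s^t\nu)\Delta\big)$ has mean zero. For every $N$ it is bounded by
$$C_{i,N}2^{j(n+i)}e^{-c4^j(t-s)}(1+2^j|y|)^{-N}.$$
Thus, for $t\in I'$, the initial value and the sources multiplied by $1-\zeta$ contribute $O(2^{-jN})$ at $x$, for every $N$. The remaining terms give
$$|\nabla^i\Delta_jw(t,x)|\le C2^{j(i-1-\sigma)}\Big(1+\int_{I\cap\{s<t\}}4^je^{-c4^j(t-s)}\big(\|F(s)\|_{C^\sigma(B)}+W_j(s,x)\big)ds\Big).\tag{3.20}$$
Here $W_j$ accounts for $\zeta(a-\nu)d(w)$, and is given as follows.

If $k\ge1$, put $\bar w=w-w(s,x)$ and write
$$\zeta(a-\nu)d(w)=d\big(\zeta(a-\nu)\bar w\big)-\operatorname{sym}\big(\nabla(\zeta(a-\nu))\otimes\bar w\big).$$
Since $a$ is Lipschitz in space, we can take $W_j=\|w(s)\|_{C^\sigma(B)}$, which belongs to $L^2(I)$.

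If $k=0$, we use $|a(s,y)-\nu(s)|\le C|y-x|^\sigma$ and take
$$W_j=\big(2^{jn}(1+2^j|\cdot|)^{-n-1}\big)*|\zeta\nabla w|.$$
Young's inequality in (3.20) then gives, for $2\le q\le p\le\infty$,
$$\|\nabla\Delta_jw\|_{L^2(I';L^p(B'))}\le C2^{-j\sigma+jn(1/q-1/p)}\big(1+\|\nabla w\|_{L^2(I;L^q(B))}\big).$$
Starting from $q=2$ and shrinking the cylinder finitely many times, we obtain $\nabla w\in L^2_tL^\infty_x$ locally in $U$.

In both cases, $W_j$ is therefore bounded by a fixed function in $L^2(I)$. Then (3.20) yields, on $I'\times B'$,
$$\|\nabla^i\Delta_jw\|_{L^\infty_{t,x}}+2^j\|\nabla^i\Delta_jw\|_{L^2_tL^\infty_x}\le C2^{j(i-\sigma)}\qquad(i=0,1,2).$$
The block $\Delta_{-1}w$ is bounded with all its derivatives. Summing over $j$, we get $w\in L^\infty_tC^{\sigma'}\cap L^2_tC^{1+\sigma'}$ for every $\sigma'<\sigma$. ∎

**Proposition 3.9.** *(a) In the setting of Proposition 3.5, suppose that $\theta_0$ is smooth on $B(X(0),r)$. Then for $0<t'<T$, the point $(t',X(t'))$ is regular, and the integral curve ending there avoids $\Sigma$.*

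*(b) In the setting of Proposition 3.7, every point of $U$ is regular.*

*Proof.* In both cases Lemma 3.8 gives $u\in L^2C^{1+}(U)$. It suffices to prove, on a suitable open set $V\subset U$ and for every $k\ge0$, that
$$u\in L^2C^{(k+1)+}(V)\quad\Longrightarrow\quad\theta\in L^\infty C^{(k+1)+}(V).\tag{3.21}$$
Indeed, alternating (3.21) with Lemma 3.8 bounds all space derivatives locally in $V$. Their continuity for $t>0$ then follows from weak continuity in time.

(a) Since $u\in L^2C^{1+}(U)$, integral curves in $U$ are unique and depend continuously on their initial point. Let $\Phi_t$ be the flow starting at time $0$, and consider the curve given by Proposition 3.5. The curves issued from a small ball around its initial point stay in $U$ for $-\delta<t<t'+\delta$, with some $\delta>0$. They fill an open set $V$.

Testing the transport equation with functions $\varphi\circ\Phi_t^{-1}$ shows that $\theta(t)=\theta_0\circ\Phi_t^{-1}$ in $V\cap\{t\ge0\}$. If $u\in L^2C^{(k+1)+}(V)$, then $\Phi_t$ and its inverse are locally of class $L^\infty C^{(k+1)+}$. Since $\theta=0$ for $t<0$, (3.21) follows.

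(b) Take $V=U$. Suppose that $\theta\in L^\infty_tC^s$ on some cylinder in $U$, with $s\in(0,k+1)$ noninteger. Let $\zeta,\widetilde\zeta$ be cut-offs supported in this cylinder, with $\widetilde\zeta=1$ near $\operatorname{supp}\zeta$. Then
$$\big(\partial_t+\widetilde\zeta u\cdot\nabla+\kappa|D|^\alpha\big)(\zeta\theta)=\theta(\partial_t+u\cdot\nabla)\zeta+\kappa[|D|^\alpha,\zeta](\widetilde\zeta\theta)-\kappa\zeta|D|^\alpha\big((1-\widetilde\zeta)\theta\big).$$
The first term on the right is in $L^2_tC^s$. The commutator has order $\alpha-1<\alpha/2$, so the second is in $L^\infty_tB^{s-\alpha/2}_{\infty,\infty}$. The third is smooth in $x$, uniformly in time.

By Lemma 2.2, we can replace $s$ by any exponent below $s+\alpha/2$ on a smaller cylinder. Finitely many such steps give (3.21). ∎

## 4. Proof of Theorem 1.2

### 4.1. The existence of suitable weak solutions

We use a retarded mollification, as in [4]. Replace the transporting velocity in both equations of (1.1) by
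$$b^\varepsilon(t)=\eta_\varepsilon*u^\varepsilon(t-\varepsilon)\quad(t>\varepsilon),\qquad b^\varepsilon(t)=0\quad(t\le\varepsilon).$$
On each successive interval of length $\varepsilon$, the drift is known, bounded and smooth in $x$. We first solve the linear equation for $\theta^\varepsilon$, which satisfies the maximum principle and (2.1). We then solve the linear system for $u^\varepsilon$ by Galerkin's method.

Since $\partial_tu^\varepsilon\in L^2_tH^{-1}$, both energy relations hold with equality, the convective flux being $\frac12|u^\varepsilon|^2b^\varepsilon$. Hence the norms in Definition 1.1 are bounded uniformly in $\varepsilon$. Also $\Pi^\varepsilon$ is bounded in $L^{3/2}_{loc}$, and the time derivatives are bounded in $L^2_tH^{-3}$.

Along a subsequence, $(\theta^\varepsilon,u^\varepsilon)(t)\rightharpoonup(\theta,u)(t)$ in $L^2$ for every $t$. By the Aubin–Lions lemma, $u^\varepsilon$ and $b^\varepsilon$ converge to $u$ in $L^3_{loc}$. So the limit solves the temperature equation, and it satisfies (2.1) by Lemma 2.1. Both terms on the left of (2.1) are weakly lower semicontinuous, while their sum is the same for $\theta^\varepsilon$ and $\theta$. Therefore $\theta^\varepsilon(t)\to\theta(t)$ strongly in $L^2$.

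It follows that $\mu(\theta^\varepsilon)^pd(u^\varepsilon)\rightharpoonup\mu(\theta)^pd(u)$ in $L^2_{t,x}$ for $p=\frac12,1$. We can now pass to the limit in the momentum equation and, by lower semicontinuity, in (1.3) and (1.4).

### 4.2. The singular set when $\kappa=0$

Let $\theta_0$ be smooth outside the closed null set $Z$. Fix $t,R,\delta>0$ and put $T=t+1$. Let $X=X(\cdot\,;x)$ be the $r$-trajectory through $(t,x)$. Since the mollified flow preserves measure,
$$\int\|g_X\|_{L^2(-1,T)}^2dx=\int_{-1}^T\|\nabla u\|_{L^2}^2ds,\tag{4.1}$$
$$\int\|\phi_X\|_{L^2(-1,T)}^2dx\le\sup_{|h|\le r}\int_{-1}^T\|\nabla u(s,\cdot+h)-\nabla u(s)\|_{L^2}^2ds\xrightarrow[r\to0]{}0,\tag{4.2}$$
$$\int|X(0;x)-x|^2dx\le t^2\|u\|_{L^\infty(0,t;L^2)}^2.\tag{4.3}$$

We make the following choices, in this order. The first three do not depend on $r$.

1. By (4.1), choose $\Lambda\ge1$ such that $\|g_X\|_{L^2(-1,T)}\le\Lambda$ for all $x$ outside a set of measure $\delta$.
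2. By (4.3), choose $R'$ such that $X(0;x)\in B_{R'}$ for all $x\in B_R$ outside a set of measure $\delta$.
3. Choose a compact set $K\subset B_{R'}\setminus Z$ with $|B_{R'}\setminus K|\le\delta$. Let $K'$ be a compact neighborhood of $K$ disjoint from $Z$, and put $N=1+\sup_{K'}|\nabla\theta_0|$.
4. Let $\varepsilon$ be given by Proposition 3.5. Choose $r\le\varepsilon$ so small that $K+B_r\subset K'$ and, by (4.2), that $\|\phi_X\|_{L^2(-1,T)}\le\varepsilon$ outside a set of measure $\delta$.

For all $x\in B_R$ outside a set of measure $4\delta$, conditions (3.11) hold and $\theta_0$ is smooth on $B(X(0),r)$. By Proposition 3.9(a), each such $(t,x)$ is regular and is reached by an integral curve avoiding $\Sigma$. Since $\delta$ and $R$ are arbitrary, (i) follows.

*Proof of Corollary 1.3.* By Lemma 2.1, $\theta-\theta^2$ solves the transport equation with zero data, so it vanishes by (2.1). Outside the closed null set $\Sigma_t$, the function $\theta(t)$ is continuous with values in $\{0,1\}$. Hence it is locally constant there. ∎

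### 4.3. The singular set when $\kappa>0$

Let $r\le r_*$, $t>r^\alpha$ and $t_0=t+r^\alpha/4$. Suppose that $\operatorname{dist}(x,\Sigma_t)<r/8$. By Proposition 3.9(b), condition (3.18) must fail for the $r$-trajectory through $(t,x)$. Chebyshev's inequality and the preservation of measure give
$$\big|\{x:\operatorname{dist}(x,\Sigma_t)<r/8\}\big|\le\varepsilon^{-2}r^\alpha\mathcal D(t,r),\qquad\mathcal D(t,r):=\int_{t-r^\alpha}^{t+r^\alpha}\|\nabla u\|_{L^2}^2ds .$$
Taking a maximal $r/4$-separated subset of $\Sigma_t$, we see that $\Sigma_t$ is covered by at most $Cr^{\alpha-n}\mathcal D(t,r)$ balls of radius $r/4$. This proves (1.5).

For every $t>0$ we have $\mathcal D(t,r)\to0$ as $r\to0$, whence $\mathcal H^{n-\alpha}(\Sigma_t)=0$. At Lebesgue points of $t\mapsto\|\nabla u(t)\|_{L^2}^2$ we have $\mathcal D(t,r)=O(r^\alpha)$. This gives the bound $n-2\alpha$ for the box dimension.

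Finally, let $\theta_0\in L^1$ and $\alpha<n/2$. Lemma 2.1 and Nash's inequality
$$\|\theta\|_{L^2}^{2+2\alpha/n}\le C\|\theta\|_{\dot H^{\alpha/2}}^2\|\theta\|_{L^1}^{2\alpha/n}$$
give $\|\theta(t)\|_{L^2}=O((1+t)^{-n/(2\alpha)})$, which is integrable in time. By (1.4), $\nabla u\in L^2(\mathbb R^+;L^2)$, so $\mathcal D(t,r_*)\to0$ as $t\to\infty$. For large $t$, the number of balls in the above covering with $r=r_*$ is less than one, and $\Sigma_t$ is empty. Theorem 1.2 is proved. ∎
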